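\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dimaff}{dim_{\mathsf{aff}}}
\DeclareMathOperator{\Int}{Int}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}

\title[Approximating the affinity dimension in polynomial time]{Polynomial-time approximation of the affinity dimension with and without domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The affinity dimension is K. Falconer's candidate for the Hausdorff dimension of a self-affine set. I. D. Morris showed that under a domination condition it can be found to $n$ digits at a cost of $\exp(O(n^{\vartheta}))$, where $\vartheta<1$ tends to $1$ as the ambient dimension grows. We reduce this cost to a polynomial in $n$, under a weaker condition which admits parabolic and reducible systems. We then remove the condition altogether: in each fixed dimension, the affinity dimension of every affine iterated function system can be found to within $\eps$ in time polynomial in $1/\eps$. Under the exponential time hypothesis a power of $1/\eps$ is unavoidable, already for invertible planar systems. The main tool is an inequality for the singular value pressure which proves a conjecture made by Morris in 2016.
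\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and context}

A finite family of contracting affine maps $T_ix=A_ix+v_i$ of $\R^d$ determines a \emph{self-affine set}, the nonempty compact solution of $X=\bigcup_i T_iX$. K. Falconer \cite{Fa88} attached to the linear parts $\A=(A_1,\ldots,A_N)$ a number, the affinity dimension, which bounds the Hausdorff dimension of $X$ from above. It gives the correct value for almost all translations when the $A_i$ are small enough, and also under explicit separation and irreducibility conditions (see \cite{BHR19} for the plane and \cite{LPZ26} for higher dimensions). This article concerns the amount of work needed to calculate that number.

Let $\sigma_1(A)\geq\cdots\geq\sigma_d(A)$ be the singular values of $A\in M_d(\R)$ and let $\|\cdot\|$ be the Euclidean norm. With the convention $0^0=1$, put
\[\varphi^s(A):=\begin{cases}\sigma_1(A)\cdots\sigma_k(A)\sigma_{k+1}(A)^{s-k}&\text{if }0\leq s<d,\ k=\lfloor s\rfloor,\\ |\det A|^{s/d}&\text{if }s\geq d.\end{cases}\]
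For a word $\iii=i_1\cdots i_n$ of length $|\iii|=n\geq0$ write $A_\iii:=A_{i_1}\cdots A_{i_n}$. Since $\varphi^s$ is submultiplicative we may define the partition sums and the \emph{pressure} by
\[Z_n(\A,s):=\sum_{|\iii|=n}\varphi^s(A_\iii),\qquad P(\A,s):=\lim_{n\to\infty}\frac1n\log Z_n(\A,s)=\inf_{n\geq1}\frac1n\log Z_n(\A,s),\]
the value $-\infty$ being allowed. The \emph{affinity dimension} is
\[\dimaff\A:=\inf\Big\{s>0\colon\sum_nZ_n(\A,s)<\infty\Big\}=\inf\{s>0\colon P(\A,s)<0\}.\]
For $\gamma\in(0,1]$ we call $\A$ \emph{$\gamma$-contracting} if, for some norm on $\R^d$, every $A_i$ has operator norm at most $e^{-\gamma}$. We call it \emph{contracting} if this holds for some $\gamma$.

D.-J. Feng and P. Shmerkin \cite{FS14} proved that the affinity dimension is continuous, and I. D. Morris \cite{Mo16} proved that it is computable. The upper and lower bounds for the pressure in \cite{Mo16} are found by listing all products of a given length $n$, and they are at least a constant multiple of $1/n$ apart. An accuracy of $\eps$ therefore takes time at least exponential in $1/\eps$. A much faster method, based on Fredholm determinants, was given by M. Pollicott and P. Vytnova \cite{PV15} for certain positive $2\times2$ matrices. Morris extended it as follows; the terms used are recalled in \S\ref{ss:multi} and \S\ref{ss:pos}, and a companion result for the $p$-radius appears in \cite{Mo19}.

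\begin{theorem}[{\cite[Theorem 2]{Mo18}}]\label{th:morris}
Let $d,N\geq2$ and $0\leq k<d$, and let $\A\in M_d(\R)^N$ be such that $\A^{\wedge k}$ and $\A^{\wedge(k+1)}$ are multipositive. Then the eigenvalues of the products $A_\iii$ with $|\iii|\leq n$ yield explicit approximations to $e^{P(\A,s)}$ whose error, uniformly in $s\in[k,k+1]$, is $O(\exp(-cn^\alpha))$, where $c>0$ and
\[\alpha=1+\frac{1}{\binom{d+1}{k+1}-2}.\]
If $\A$ is also contracting and $\dimaff\A\in(k,k+1)$, then they yield approximations to $\dimaff\A$ with an error bound of the same form.
\end{theorem}

There are $N^n$ products of length $n$, so Theorem \ref{th:morris} attains accuracy $\eps$ at a cost of
\begin{equation}\label{eq:oldcost}\exp\left(O\left((\log(1/\eps))^{1/\alpha}\right)\right).\end{equation}
For example, $1/\alpha=1/2$ in the plane and $1/\alpha=4/5$ when $d=3$ and $k=1$. We know of no better published bound in this generality. For conformal systems such as continued fraction Cantor sets, on the other hand, a cost polynomial in $\log(1/\eps)$ goes back to D. Hensley \cite{He96}, and polynomial approximation of transfer operators now gives very high precision \cite{DL26,FN22,VW25}. Without multipositivity, Morris doubted that any analogue of Theorem \ref{th:morris} holds, and proposed a discretisation scheme whose convergence was left open \cite[\S8]{Mo18}.

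Ideally one would compute the affinity dimension of every system in time polynomial in $\log(1/\eps)$. We will show that this is possible for a class of systems larger than that of Theorem \ref{th:morris}, that it is impossible in general unless $\mathrm{P}=\mathrm{NP}$, and that the appropriate general bound is a polynomial in $1/\eps$.

\subsection{Multilinear algebra}\label{ss:multi}

The exterior power $A^{\wedge k}$ is the matrix of $k\times k$ minors of $A$, with $A^{\wedge0}=1$. It is multiplicative in $A$ and satisfies $\|A^{\wedge k}\|=\varphi^k(A)$. We write $\A^{\wedge k}:=(A_1^{\wedge k},\ldots,A_N^{\wedge k})$. For $s\in[0,d]$ we then have
\begin{equation}\label{eq:pair}\varphi^s(A)=\|B\|^a\|C\|^b,\qquad a,b>0,\quad a+b=1,\end{equation}
where
\[(B,C,a,b):=\begin{cases}(A^{\wedge k},A^{\wedge(k+1)},k+1-s,s-k)&\text{if }k<s<k+1,\\ (A^{\wedge k},A^{\wedge k},\frac12,\frac12)&\text{if }s=k.\end{cases}\]
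By adding zero rows and columns we may give $B$ and $C$ a common size depending only on $d$. We put $\theta(s):=\min\{a,b\}$. This is the distance from $s$ to $\mathbb{Z}$, except that it equals $\frac12$ when $s$ is an integer.

\subsection{Positivity and domination}\label{ss:pos}

Following \cite{Mo18}, a tuple $(B_1,\ldots,B_N)$ of $r\times r$ matrices is \emph{multipositive} if there are closed convex cones $\mathcal K_1,\ldots,\mathcal K_m\subset\R^r$ with the following properties. The cones have nonempty interior and meet one another only at $0$, their nonzero elements lie in a common open half-space, and for all $i,j$ there is $\ell$ with $B_i(\mathcal K_j\setminus\{0\})\subset\Int\mathcal K_\ell\cup-\Int\mathcal K_\ell$. For invertible matrices this is equivalent to domination, that is, to uniform exponential decay of $\sigma_2(B_\iii)/\sigma_1(B_\iii)$; see \cite[\S1.3]{Mo18}. We will not need strict inclusions, interior points or disjointness.

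\begin{definition}\label{de:weak}
A tuple $(B_1,\ldots,B_N)\in M_r(\R)^N$ is \emph{weakly multipositive} if there are convex cones $\mathcal K_1,\ldots,\mathcal K_m\subset\R^r$ such that:
\begin{enumerate}[(i)]
\item each $\mathcal K_j$ is generated by finitely many nonzero rational vectors and satisfies $\mathcal K_j\cap-\mathcal K_j=\{0\}$;
\item the union of the cones spans $\R^r$;
\item for all $i,j$ there is $\ell$ such that $B_i\mathcal K_j\subseteq\mathcal K_\ell$ or $B_i\mathcal K_j\subseteq-\mathcal K_\ell$.
\end{enumerate}
\end{definition}

Multipositive tuples are weakly multipositive (Lemma \ref{le:lift}). So are all tuples of non-negative matrices and all tuples of $1\times1$ matrices.

\subsection{The model of computation}

Algorithms are deterministic, and time means the number of bit operations. The \emph{length} of a rational input is the number of bits needed to write it down. A real input is supplied by an oracle which, at a cost of $j$ steps, returns a multiple of $2^{-j}$ within $2^{-j}$ of it; the algorithm must work with every such oracle.

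The \emph{exponential time hypothesis} (ETH) states that for some $c>0$ no algorithm decides the satisfiability of 3-CNF formulas with $m$ clauses in time $O(2^{cm})$. It is usually phrased in terms of the number of variables, and the two versions are equivalent by \cite{IPZ01}. We use it only for lower bounds.

\subsection{The main theorems}

Our first result weakens the hypothesis of Theorem \ref{th:morris} and replaces \eqref{eq:oldcost} with a power of $\log(1/\eps)$.

\begin{theorem}\label{th:fast}
Let $0\leq k<d$, and let $\A\in M_d(\R)^N$ be such that $\A^{\wedge k}$ and $\A^{\wedge(k+1)}$ are weakly multipositive. Then there are a constant $D$ and algorithms, depending on $\A$, which do the following for every $n\geq1$.
\begin{enumerate}[(i)]
\item Given a rational $s\in[k,k+1]$ of length at most $n$, compute $e^{P(\A,s)}$ to within $2^{-n}$ in time $O((n/\theta(s))^D)$. If $\A^{\wedge k}$ and $\A^{\wedge(k+1)}$ are multipositive then the time is $O(n^D)$ uniformly in $s$.
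\item If $\A$ is contracting and $\dimaff\A\in[k,k+1]$, compute $\dimaff\A$ to within $2^{-n}$ in time $O(n^D)$.
\end{enumerate}
\end{theorem}

Thus the $N^n$ operations which give an error of $\exp(-cn^\alpha)$ in Theorem \ref{th:morris} suffice for an error of $O(\exp(-e^{c'n}))$ with $c'>0$. Our second result needs no positivity, domination, irreducibility or invertibility.

\begin{theorem}\label{th:general}
For each $d\geq1$ there are a constant $D$ and algorithms, depending only on $d$, which do the following for every $N\geq1$ and $\eps\in(0,1)$.
\begin{enumerate}[(i)]
\item Given $\A\in M_d(\mathbb{Q})^N$ and a rational $s\geq0$ of total length $L$, compute $P(\A,s)$ to within $\eps$, or correctly report that it is $-\infty$, in time $O((L/\eps)^D)$.
\item Given $\gamma$ and a $\gamma$-contracting $\A\in M_d(\R)^N$, compute $\dimaff\A$ to within $\eps$ in time $O((L/(\gamma\eps))^D)$, where now $L:=N+\log(2+\max_i\|A_i\|)$.
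\end{enumerate}
\end{theorem}

Under ETH only the value of $D$ in Theorem \ref{th:general}(ii) can be improved, as the first part of the next theorem shows. The second part shows that even the bound \eqref{eq:oldcost}, with both the constants and the algorithm allowed to depend on the tuple, fails once multipositivity is dropped.

\begin{theorem}\label{th:hard}\leavevmode
\begin{enumerate}[(i)]
\item Fix $d\geq2$, and consider the problem of computing $\dimaff\A$ to within $\eps$, given a tuple $\A$ of invertible rational $d\times d$ matrices of norm at most $\frac12$ and of total length $L$. Unless $\mathrm{P}=\mathrm{NP}$, it cannot be solved in time polynomial in $L$ and $\log(1/\eps)$. If ETH holds then for some $c>0$ it cannot be solved in time $L^{O(1)}\eps^{-c}$.
\item Assume ETH. There are $d,N$ and an affine map $t\mapsto\A(t)$ from $[0,1]$ to the contracting tuples in $M_d(\R)^N$, with $\dimaff\A(t)\in(0,1)$, such that for a residual set of $t$ no algorithm computes $\dimaff\A(t)$ to within $2^{-n}$ in time $\exp(O(n^\vartheta))$ for any $\vartheta<1$.
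\end{enumerate}
\end{theorem}

These are asymptotic results: our exponents are large, and we have not implemented the algorithms. The tuples in Theorem \ref{th:hard}(ii) include singular matrices, as Theorem \ref{th:morris} permits, and we do not know whether they can be taken invertible. Nor do we show that every open set of non-dominated tuples contains hard instances.

\section{Overview of the method and statement of the main technical theorem}

Both algorithms evaluate a single partition sum $Z_n$ to within a bounded factor. For this to be useful we must know in advance how close $\frac1n\log Z_n$ is to the pressure. The next theorem supplies that information.

\begin{theorem}\label{th:growth}
For every $d\geq1$ there is an integer $\kappa$ with the following property. Let $s\geq0$, let $\mu$ be a $\sigma$-finite Borel measure on $M_d(\R)$, and put
\[Z_n:=\int\varphi^s(A_1\cdots A_n)\,d\mu(A_1)\cdots d\mu(A_n).\]
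Suppose that $Z_1<\infty$ and let $P:=\lim_n\frac1n\log Z_n$. Then
\begin{align}
e^{nP}\leq Z_n&\leq e\,(2nZ_1)^\kappa e^{(n-\kappa)P}&&\text{for all }n>\kappa,\label{eq:growth}\\
0\leq Z_n^{1/n}-e^P&\leq Z_1\frac{1+\kappa\log(2n)}{n}&&\text{for all }n\geq1.\label{eq:rate}
\end{align}
\end{theorem}

A single Jordan block shows that the order $(\log n)/n$ in \eqref{eq:rate} is optimal. The case $n=\kappa+1$ of \eqref{eq:growth} reads $Z_n\leq K_de^PZ_1^{n-1}$, with $n$ and $K_d$ depending only on $d$. This is the analogue of J. Bochi's inequality \cite{Bo03} conjectured in \cite[\S2.2]{Mo16}, where the constant was even allowed to depend on $s$. It was proved there for $d=2$, and for rational $s$ with $n$ depending on the denominator of $s$. For the joint spectral radius, a bound of the shape \eqref{eq:growth} and a H\"older estimate were recently obtained by M. J. Colbrook and G. Stepaniants \cite[\S2]{CS26}. The arguments of \cite{Bo03,CS26,Mo16} rest on an almost extremal norm on one vector space. We argue differently because \eqref{eq:pair} involves two norms with unrelated exponents. As a by-product we make the continuity theorem of \cite{FS14} quantitative.

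\begin{corollary}\label{co:holder}
The affinity dimension is H\"older continuous in a neighbourhood of every contracting tuple at which its value is not an integer.
\end{corollary}

Theorem \ref{th:growth} comes from a bound on sums of functions of the form $(u,v)\mapsto|\langle u,x\rangle|^a|\langle v,y\rangle|^b$. If we record for each summand the largest proportion of the total that it ever contributes, then these proportions have bounded sum. This is a bound on \emph{total sensitivity} in the sense of M. Langberg and L. J. Schulman \cite{LS10}. It implies that the probability distribution proportional to $Z_nz^n$ is not concentrated near its mean. The resulting differential inequality for the mean limits how fast $\sum_nZ_nz^n$ can diverge.

To evaluate $Z_n$ we replace the list of $N^n$ products by a short weighted list. For non-negative matrices this can be done with exponentially small error by matching moments on small cells, as in the recombination method of C. Litterer and T. Lyons \cite{LL12}. Repeated squaring then reaches length $n$ in $\log_2n$ steps. For general matrices we add one factor at a time, and shorten the list by the sampling scheme of \cite{LS10}, derandomised in the manner of \cite{Ra88}. Repeated sparsification of this kind has been used to approximate total variation distances, which are sums of absolute values of a single linear form \cite{BCFM26,FLL23,Fu26}.

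Finally, the lower bounds use tuples whose affinity dimension, as a function of a parameter, has a cusp at a given point exactly when a combinatorial problem has a solution. Encoding such problems in matrix products, with a rank-one matrix to restart the computation, is familiar from the work of V. Blondel and J. Tsitsiklis on the joint spectral radius \cite{BT00,TB97}.

We prove the sensitivity bound in \S\ref{se:sens}, and Theorem \ref{th:growth} and Corollary \ref{co:holder} in \S\ref{se:growth}. Sections \ref{se:fast}, \ref{se:general} and \ref{se:hard} prove Theorems \ref{th:fast}, \ref{th:general} and \ref{th:hard} and are independent of one another. Examples are given in \S\ref{se:ex}, and in \S\ref{se:disc} we justify a variant of the discretisation proposed in \cite{Mo18}.

\section{Products of two linear forms}\label{se:sens}

Until the end of \S\ref{se:general} we fix $r\geq1$ and $a,b>0$ with $a+b=1$, and put $\theta:=\min\{a,b\}$. Implied constants may depend on $r$ but never on $a$ or $b$. Pairs $g=(B,C)\in M_r(\R)^2$ are multiplied and transposed componentwise, and act componentwise on $E:=\R^r\times\R^r$. For $\zeta=(u,v)$ and $\xi=(x,y)$ in $E$ define
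\[K(\zeta,\xi):=|\langle u,x\rangle|^a|\langle v,y\rangle|^b,\qquad\Phi(g):=\|B\|^a\|C\|^b.\]
Let $\mathcal E\subset E$ be the set of the $r^2$ pairs of standard basis vectors. We have $K(\zeta,g\xi)=K(g^\top\zeta,\xi)$, and since $t\mapsto t^a$ and $t\mapsto t^b$ are subadditive,
\begin{equation}\label{eq:entries}\Phi(g)\leq\sum_{\zeta,\xi\in\mathcal E}K(\zeta,g\xi)\leq r^4\Phi(g).\end{equation}

\begin{lemma}\label{le:sens}
Let $\nu_1,\ldots,\nu_q$ be Borel measures on $E$ for which the functions $f_j(\zeta):=\int K(\zeta,\xi)\,d\nu_j(\xi)$ are finite. Then, with the convention $0/0=0$,
\[\sum_{j=1}^q\sup_{\zeta\in E}\frac{f_j(\zeta)}{f_1(\zeta)+\cdots+f_q(\zeta)}\leq T:=r4^{r^2}.\]
\end{lemma}

\begin{proof}
Suppose first that each $\nu_j$ is a multiple of the point mass at some $(x_j,y_j)$. Choose any points $\zeta_j=(u_j,v_j)$ and let $I:=\{i\colon f_i(\zeta_i)>0\}$. For $i,j\in I$ put $S_{ij}:=f_j(\zeta_i)/\sum_\ell f_\ell(\zeta_i)$ and $\tau_i:=S_{ii}$. The rows of $S$ have sum at most $1$, and we must show that $\sum_{i\in I}\tau_i\leq T$. Define
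\[F_{ij}:=\frac{\langle u_i,x_j\rangle\langle u_j,x_i\rangle}{\langle u_i,x_i\rangle\langle u_j,x_j\rangle},\qquad G_{ij}:=\frac{\langle v_i,y_j\rangle\langle v_j,y_i\rangle}{\langle v_i,y_i\rangle\langle v_j,y_j\rangle},\]
so that $S_{ij}S_{ji}=\tau_i\tau_j|F_{ij}|^a|G_{ij}|^b$. The matrix $F$ is symmetric with unit diagonal. It has rank at most $r^2$, because $F_{ij}=\tr(\Pi_i\Pi_j)$ with $\Pi_i:=x_iu_i^\top/\langle u_i,x_i\rangle$. The same is true of $G$. Write $i\sim j$ if both $|F_{ij}|\geq r^{-2}$ and $|G_{ij}|\geq r^{-2}$. This relation is reflexive and symmetric.

A set of pairwise unrelated indices has fewer than $4^{r^2}$ elements. Otherwise, by Ramsey's theorem with the bound $R(p+1,p+1)\leq\binom{2p}{p}$, it would contain $r^2+1$ indices on which all off-diagonal entries of $F$, or all those of $G$, have modulus less than $r^{-2}$. The corresponding submatrix would be strictly diagonally dominant, hence invertible, contradicting the bound on the rank.

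If $i\sim j$ then $\tau_i\tau_j\leq r^2S_{ij}S_{ji}$, and therefore
\[\tau_i\tau_j\leq r\sqrt{\tau_iS_{ij}\cdot\tau_jS_{ji}}\leq\frac r2(\tau_iS_{ij}+\tau_jS_{ji}).\]
For any nonempty $J\subseteq I$, summing over related pairs in $J$ gives
\[\sum_{i\in J}\tau_i\sum_{j\in J,\ j\sim i}\tau_j\leq r\sum_{i\in J}\tau_i,\]
so the inner sum is at most $r$ for some $i\in J$. Starting from $J=I$, repeatedly select such an $i$ and delete from $J$ all indices related to it. The selected indices are pairwise unrelated, so $J$ is empty after fewer than $4^{r^2}$ steps. Hence $\sum_i\tau_i\leq T$.

For finitely supported measures the result follows by splitting each $\nu_j$ into atoms, which can only increase the left-hand side. In general, fix $\zeta_1,\ldots,\zeta_q$. For each $j$ the vector $(f_j(\zeta_i))_{i}\in\R^q$ lies in the closed convex cone generated by the vectors $(K(\zeta_i,\xi))_i$ with $\xi\in E$. It is thus a limit of the corresponding vectors for finitely supported measures. Passing to the limit in the terms with nonzero denominator completes the proof.
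\end{proof}

\section{Proof of Theorem \ref{th:growth}}\label{se:growth}

\subsection{The generating function}

Let $\mu$ be a $\sigma$-finite Borel measure on $M_r(\R)^2$ with $\int\Phi\,d\mu<\infty$. Write $\mu^{*n}$ for its convolution powers, $\mu^{*0}$ being the point mass at the identity, and define
\[Z_n(\mu):=\int\Phi\,d\mu^{*n},\qquad\varrho(\mu):=\lim_{n\to\infty}Z_n(\mu)^{1/n},\qquad H_\mu(z):=\sum_{n=0}^\infty Z_n(\mu)z^n.\]
We omit $\mu$ from the notation where possible. Submultiplicativity gives $\varrho^n\leq Z_n\leq Z_1^n$. We identify a finite list of pairs $(B_i,C_i)$ with the sum of the corresponding unit point masses.

\begin{lemma}\label{le:anti}
Let $U:=r^4T$. Then $(n+1)Z_nz^n\leq UH(z)$ for all $z>0$ and $n\geq0$.
\end{lemma}

\begin{proof}
For $0\leq j\leq n$ let $f_j(\zeta):=z^j\sum_{\xi\in\mathcal E}\int K(\zeta,g\xi)\,d\mu^{*j}(g)$. By Lemma \ref{le:sens} there is an index $j$ such that $f_j\leq\frac{T}{n+1}\sum_{\ell=0}^nf_\ell$ everywhere on $E$. Evaluate this inequality at $h^\top\zeta$, sum over $\zeta\in\mathcal E$, and integrate with respect to $z^{n-j}d\mu^{*(n-j)}(h)$. Using \eqref{eq:entries} we obtain
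\[Z_nz^n\leq\frac{r^4T}{n+1}\sum_{\ell=0}^nZ_{n-j+\ell}\,z^{n-j+\ell}\leq\frac{UH(z)}{n+1}.\qedhere\]
\end{proof}

\begin{proposition}\label{pr:H}
Let $\kappa:=1+8U+2048U^2$. If $M>0$, $Z_1\leq M$ and $0<\eta\leq1$, then
\[H\left(\frac{1}{\varrho+\eta M}\right)\leq\left(\frac2\eta\right)^\kappa.\]
\end{proposition}

\begin{proof}
Dividing $\mu$ by $M$, we may assume that $M=1$. For real $t$ with $\varrho e^t<1$, consider the probability distribution which gives the integer $n\geq0$ mass $Z_ne^{nt}/H(e^t)$. Its mean is $m(t):=\frac{d}{dt}\log H(e^t)$ and its variance is $m'(t)$. In particular $m$ is non-decreasing.

Suppose that $m=m(t)\geq8U$. At most $m/(8U)+1\leq m/(4U)$ integers lie within $m/(16U)$ of $m$. Each of them is at least $m/2$, so has mass at most $2U/m$ by Lemma \ref{le:anti}. Their total mass is therefore at most $\frac12$, and
\[m'(t)\geq\frac{m(t)^2}{512U^2}.\]
Put $t_0:=-\log2$, $t_1:=-\log(\varrho+\eta)$ and $t_2:=-\log(\varrho+\eta/2)$, so that $t_0\leq t_1<t_2$. If $t<t_2$ and $m(t)\geq8U$, then the positive function $1/m$ has derivative at most $-1/(512U^2)$ throughout $[t,t_2]$, whence $1/m(t)\geq(t_2-t)/(512U^2)$. Thus for every $t<t_2$,
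\[m(t)\leq8U+\frac{512U^2}{t_2-t}.\]
We have $H(e^{t_0})\leq2$, $t_1-t_0\leq\log(2/\eta)$, $t_2-t_0\leq4/\eta$ and $t_2-t_1\geq\eta/4$. Integrating from $t_0$ to $t_1$ gives
\[\log H(e^{t_1})\leq\log2+8U\log\frac2\eta+512U^2\log\frac{16}{\eta^2}\leq\kappa\log\frac2\eta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:growth}]
If $s\geq d$ or $Z_1=0$ then $Z_n=Z_1^n$ and there is nothing to prove. Otherwise, by \eqref{eq:pair}, it suffices to prove \eqref{eq:growth} and \eqref{eq:rate} for measures on $M_r(\R)^2$, with $e^P=\varrho$; we will also use them in that form. Proposition \ref{pr:H} gives
\[Z_n\leq(\varrho+\eta Z_1)^n(2/\eta)^\kappa\qquad(0<\eta\leq1).\]
To obtain \eqref{eq:growth}, take $\eta=\varrho/(nZ_1)$ if $\varrho>0$, and let $\eta\to0$ if $\varrho=0$. Taking instead $\eta=1/n$ and using $Z_n^{1/n}\leq Z_1$, we find that
\[\varrho+\frac{Z_1}n\geq Z_n^{1/n}(2n)^{-\kappa/n}\geq Z_n^{1/n}-Z_1\frac{\kappa\log(2n)}n,\]
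which is \eqref{eq:rate}.
\end{proof}

\subsection{Perturbation of the pressure and of the dimension}

\begin{proposition}\label{pr:perturb}
Let $\mu=(B_i,C_i)_{i=1}^N$ and $\mu'=(B_i',C_i')_{i=1}^N$ consist of matrices of norm at most $1$. Suppose that $\|B_i-B_i'\|\leq\delta$ and $\|C_i-C_i'\|\leq\delta$ for all $i$, where $\delta>0$. Then
\[|\varrho(\mu)-\varrho(\mu')|\leq4N\delta^{\theta/(\kappa+1)}.\]
\end{proposition}

\begin{proof}
Let $\eta:=4\delta^{\theta/(\kappa+1)}$. Since $\varrho(\mu),\varrho(\mu')\in[0,N]$ we may assume that $\eta\leq1$. Let $\nu$ be the list of the $3N$ pairs
\[(B_i'-B_i,C_i),\qquad(B_i,C_i'-C_i),\qquad(B_i'-B_i,C_i'-C_i),\]
so that $Z_1(\nu)\leq3N\delta^\theta$. Expanding $B'_\iii$ and $C'_\iii$ and using the subadditivity of $\|\cdot\|^a$ and $\|\cdot\|^b$ gives $Z_n(\mu')\leq Z_n(\mu+\nu)$. Cutting each product at the factors which come from $\nu$, we deduce that
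\[H_{\mu'}(z)\leq H_\mu(z)\sum_{j=0}^\infty\big(zZ_1(\nu)H_\mu(z)\big)^j.\]
For $z=1/(\varrho(\mu)+\eta N)$, Proposition \ref{pr:H} bounds the ratio of this geometric series by $3\delta^\theta\eta^{-1}(2/\eta)^\kappa<\delta^\theta(4/\eta)^{\kappa+1}=1$. Hence $H_{\mu'}(z)$ is finite and $\varrho(\mu')\leq\varrho(\mu)+\eta N$. The result follows by symmetry.
\end{proof}

\begin{lemma}\label{le:bisect}
Let $\A$ be $\gamma$-contracting, and suppose that $|y-e^{P(\A,s)}|\leq\eta$ where $0<\eta\leq\frac12$. If $y\geq1$ then $\dimaff\A\geq s-2\eta/\gamma$, and if $y\leq1$ then $\dimaff\A\leq s+2\eta/\gamma$.
\end{lemma}

\begin{proof}
The inequality $\varphi^{s+t}(A)\leq\|A\|^t\varphi^s(A)$ implies
\begin{equation}\label{eq:slope}P(\A,s+t)\leq P(\A,s)-\gamma t\qquad(s,t\geq0).\end{equation}
In the first case $P(\A,s)\geq-2\eta$, so the pressure is non-negative at all parameters up to $s-2\eta/\gamma$. In the second case $P(\A,s)\leq\eta$, so $P(\A,s+2\eta/\gamma)<0$.
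\end{proof}

Suppose now that an interval containing $\dimaff\A$ is known. We may bisect it repeatedly, keeping the right half when an $\eta$-approximation to $e^P$ at the midpoint is at least $1$ and the left half otherwise. By Lemma \ref{le:bisect}, the affinity dimension always lies within $2\eta/\gamma$ of the current interval.

\begin{proof}[Proof of Corollary \ref{co:holder}]
Let $\A_0$ be the given tuple, and let $I$ be a compact interval which contains no integers and has $\dimaff\A_0$ in its interior. The function $\A\mapsto e^{P(\A,s)}$ is H\"older continuous near $\A_0$, uniformly in $s\in I$. This follows from \eqref{eq:pair} and Proposition \ref{pr:perturb} after rescaling, or from the formula $e^{P}=\sum_i|\det A_i|^{s/d}$ if $s>d$. Together with \eqref{eq:slope} it shows that tuples close to $\A_0$ have affinity dimension in the interior of $I$. They are also $\gamma$-contracting for a common $\gamma$. For two such tuples $\A,\A'$, apply Lemma \ref{le:bisect} with $y=e^{P(\A',s)}$ and let $s$ decrease to $\dimaff\A'$. This bounds $\dimaff\A-\dimaff\A'$ by a constant times a fixed positive power of $\max_i\|A_i-A_i'\|$.
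\end{proof}

\section{Proof of Theorem \ref{th:fast}}\label{se:fast}

\subsection{Reduction to non-negative matrices}

We call a non-negative matrix \emph{$\Lambda$-balanced} if the ratio of any two of its nonzero entries is at most $2^\Lambda$. In the next lemma, $\asymp$ denotes equality up to a factor bounded independently of the word $\iii$.

\begin{lemma}\label{le:lift}
Let $(B_1,\ldots,B_N)$ be weakly multipositive. Then there are non-negative square matrices $\hat B_1,\ldots,\hat B_N$, whose entries are rational linear combinations of $1$ and the entries of the $B_i$, such that $\|\hat B_\iii\|\asymp\|B_\iii\|$. Every multipositive tuple is weakly multipositive, and for such a tuple we may also arrange that all the products $\hat B_\iii$ are $\Lambda$-balanced for a single $\Lambda$.
\end{lemma}

\begin{proof}
Let $V_j$ be a finite set of nonzero rational generators of $\mathcal K_j$. For each $i,j$ choose $\ell$ and a sign such that $\pm B_i\mathcal K_j\subseteq\mathcal K_\ell$, and for $v\in V_j$ write
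\begin{equation}\label{eq:lift}\pm B_iv=\sum_{w\in V_\ell}\hat B_i\big((\ell,w),(j,v)\big)\,w\end{equation}
with non-negative coefficients. Setting all other entries to zero defines a matrix $\hat B_i$ indexed by the pairs $(j,v)$. By Carath\'eodory's theorem we may use only linearly independent vectors $w$ in \eqref{eq:lift}, and the coefficients are then rational linear combinations of the entries of $B_i$.

By induction \eqref{eq:lift} holds with a word $\iii$ in place of $i$, where $\ell$ and the sign depend only on $\iii$ and $j$, and the column $(j,v)$ of $\hat B_\iii$ has no other nonzero entries. On each cone the norm is comparable to a linear form, since $\mathcal K_\ell\cap-\mathcal K_\ell=\{0\}$. The sum of that column is therefore $\asymp\|B_\iii v\|$. As the generators span the space, $\|\hat B_\iii\|\asymp\|B_\iii\|$.

Now suppose that the tuple is multipositive, with cones $\mathcal K_j'$. By connectedness each $B_i(\mathcal K_j'\setminus\{0\})$ lies in just one of the sets $\pm\Int\mathcal K_\ell'$, and its image in the unit sphere is compact. We may therefore choose cones $\mathcal K_\ell$, generated by finitely many rational vectors in $\Int\mathcal K_\ell'$, so large that each $B_i(\mathcal K_j'\setminus\{0\})$ lies in one of the sets $\pm\Int\mathcal K_\ell$. These cones satisfy Definition \ref{de:weak}. The left-hand side of \eqref{eq:lift} is now interior to $\mathcal K_\ell$. By subtracting from it a small rational multiple of $\sum_{w\in V_\ell}w$ before applying Carath\'eodory's theorem, we can make every coefficient in \eqref{eq:lift} positive.

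If $\iii$ begins with $i$, then each column of $\hat B_\iii$ is a non-negative combination of columns of $\hat B_i$ which all have the same support. The nonzero entries of the column $(j,v)$ are consequently comparable to one another, and hence to $\|B_\iii v\|$. It remains to show that $\|B_\iii v\|\asymp\|B_\iii\|$. Choose $\delta>0$ such that $v\pm\delta x\in\mathcal K_j'$ for all unit vectors $x$. The two vectors $y_\pm:=B_\iii(v\pm\delta x)$ lie in a single cone $\mathcal K_\ell'$ or $-\mathcal K_\ell'$, so
\[2\delta\|B_\iii x\|\leq\|y_+\|+\|y_-\|\asymp\|y_++y_-\|=2\|B_\iii v\|.\qedhere\]
\end{proof}

\subsection{Repeated squaring}

\begin{proposition}\label{pr:square}
Fix $r$. Suppose that we are given rational $a,b$, integers $J,\Lambda\geq1$, and a list $\mu=(B_i,C_i)_{i=1}^N$ of non-negative rational matrices such that $B_\iii$ and $C_\iii$ are nonzero and $\Lambda$-balanced whenever $1\leq|\iii|\leq2^J$. Then $\log Z_{2^J}(\mu)$ can be computed with error $O(1)$ in time polynomial in $J$, $\Lambda$ and the length of the input.
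\end{proposition}

\begin{proof}
By a \emph{test function} we mean a function $f(B,C)=\ell(B)^a\ell'(C)^b$, where $\ell$ and $\ell'$ are linear forms in the matrix entries with non-negative coefficients. For finitely supported measures on pairs of non-negative matrices, write $\nu\approx_\eta\nu'$ if
\[e^{-\eta}\int f\,d\nu'\leq\int f\,d\nu\leq e^\eta\int f\,d\nu'\]
for all test functions $f$. Composing a test function with left or right multiplication by a non-negative pair gives another test function. Hence $\nu\approx_\eta\nu'$ implies $\nu*\nu\approx_{2\eta}\nu'*\nu'$.

Let $m$ be a large integer. We store the weight of each atom through its logarithm, rounded to $m$ binary places. A measure $\nu$ with $q$ atoms is \emph{compressed} in three steps.

First, divide both matrices in each atom by their largest entries $\beta$ and $\beta'$, and multiply the weight by $\beta^a(\beta')^b$. This does not change the integral of any test function. Then round each nonzero entry down to $m$ significant binary digits.

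Second, sort the atoms into classes. Two atoms are in the same class if they have the same zero entries and each pair of corresponding nonzero entries lies in a common interval $((2/3)^{j+1},(2/3)^j]$. On a class, a test function either vanishes identically or varies by a factor of at most $3/2$. Within each class, take out the largest weight as a common factor, and round the resulting relative weights to non-negative rationals with error at most $2^{-m}/q$. This changes the integral of each test function by a factor $1+O(2^{-m})$.

Third, replace the measure on each class by a non-negative measure, supported on at most $(2m+1)^{2r^2}$ of its atoms, which gives the same integral to every polynomial of degree at most $2m$ in the $2r^2$ entries. This amounts to finding a basic feasible solution of a feasible rational linear system, which takes polynomial time \cite{Sc86}. To estimate the effect, let $(B_0,C_0)$ belong to the class and suppose that $f(B_0,C_0)\neq0$. On the class we have
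\[\frac{f(B,C)}{f(B_0,C_0)}=(1+x)^a(1+y)^b\geq\frac23,\]
where $x:=\ell(B)/\ell(B_0)-1$ and $y:=\ell'(C)/\ell'(C_0)-1$ are affine in the entries and have modulus at most $\frac12$. The coefficients of both binomial series have modulus at most $1$. Truncating each at degree $m$ therefore approximates $f$ by a polynomial of degree at most $2m$ with relative error $O(2^{-m})$. We conclude that the compressed measure $\nu'$ satisfies $\nu'\approx_{O(2^{-m})}\nu$.

Let $\nu_0$ be the compression of $\mu$, and let $\nu_{j+1}$ be the compression of $\nu_j*\nu_j$. By induction there are numbers $\eta_j$, with $\eta_0=O(2^{-m})$ and $\eta_{j+1}=2\eta_j+O(2^{-m})$, for which two statements hold. We have $\nu_j\approx_{\eta_j}\mu^{*2^j}$; and each matrix occurring in $\nu_j$ agrees entrywise, up to a factor $e^{\pm\eta_j}$, with a positive multiple of a product $B_\iii$ or $C_\iii$ of length $2^j$. Taking $m=J+O(1)$ we obtain $\eta_j\leq1$ for all $j\leq J$.

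It follows that all nonzero entries in $\nu_j$ are at least $e^{-2}2^{-\Lambda}$. There are thus $O(\Lambda^{2r^2})$ classes at each stage, and $\nu_j$ has $O((\Lambda m)^{2r^2})$ atoms, whose entries have $O(m+\Lambda)$ bits. At each stage the largest modulus of the logarithm of a weight is at most doubled and then increased by a polynomially bounded amount, so these logarithms have polynomially many bits. The whole computation therefore takes polynomial time.

Finally, let $f$ be the test function for which $\ell$ and $\ell'$ are the sums of all entries. Then $\Phi\leq f\leq r^2\Phi$ on non-negative pairs, and $1\leq f\leq r^2$ on the atoms of $\nu_J$. The logarithm of the total mass of $\nu_J$ is therefore $\log Z_{2^J}(\mu)+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fast}]
In this proof constants may depend on $\A$. Apply Lemma \ref{le:lift} to $\A^{\wedge k}$ and $\A^{\wedge(k+1)}$. The finitely many rational coefficients which define the new matrices, and the positions of their zero entries, are built into the algorithm. By \eqref{eq:pair}, after padding with zeros and rescaling by a constant, part (i) reduces to computing $\varrho(\mu)$ to within $2^{-n}$ for a list $\mu$ of pairs of non-negative $r\times r$ matrices of norm at most $\frac12$. By \eqref{eq:rate} there is $J=O(n)$ such that, for any list of $N$ pairs of norm at most $1$, knowledge of $\log Z_{2^J}$ with error $O(1)$ determines $\varrho$ to within $2^{-n-1}$.

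In the multipositive case all products are nonzero and $O(1)$-balanced. Replace each nonzero entry by a rational number with relative error at most $2^{-J-1}$. This changes the entries of products of length at most $2^J$ by a bounded factor. Proposition \ref{pr:square} now applies with $\Lambda=O(1)$ and gives $\log Z_{2^J}(\mu)+O(1)$ in time polynomial in $n$.

In the general case, replace every entry by a positive multiple of $\delta$ within $2\delta$ of it, where $\delta$ is a power of $\frac12$. By Proposition \ref{pr:perturb} we can ensure that $\varrho$ changes by at most $2^{-n-1}$ while $\log(1/\delta)=O(n/\theta(s))$. All entries now lie in $[\delta,1]$. If $X$ and $X'$ have entries in $[\delta,1]$ and $Y$ is non-negative with entry sum $y$, then every entry of $XYX'$ lies in $[\delta^2y,y]$. All products are therefore $2\log_2(1/\delta)$-balanced, and Proposition \ref{pr:square} completes the proof of (i).

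In (ii) there is nothing to compute if $\dimaff\A$ is an integer. Otherwise fix a compact interval in $(k,k+1)$ with rational endpoints which contains $\dimaff\A$. On this interval $\theta(s)$ is bounded below. By Lemma \ref{le:bisect} it suffices to perform $O(n)$ bisection steps, each of which uses (i) with $O(n)$ digits of accuracy.
\end{proof}

\section{Proof of Theorem \ref{th:general}}\label{se:general}

Without positivity the linear forms can vanish inside a class, and the polynomial approximation used above breaks down. We use Lemma \ref{le:sens} instead. For $h\geq1$ let $E_h$ be the set of points of $E$ whose coordinates are integers of modulus at most $2^h$.

\begin{lemma}\label{le:sparse}
Fix $r$. Suppose that we are given rational $a,b$, integers $h,n\geq2$, and a measure $\nu=\sum_{i=1}^qc_i\delta_{\xi_i}$ with $\xi_i\in E_h$ and rational $c_i>0$. In time polynomial in $h$, $n$ and the length of the input we can find a measure $\nu'$, supported on at most $m=O(n^2\log(qhn))$ of the points $\xi_i$, such that
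\begin{equation}\label{eq:sparse}\int K(\zeta,\xi)\,d\nu'(\xi)=e^{O(1/n)}\int K(\zeta,\xi)\,d\nu(\xi)\qquad\text{for all }\zeta\in E_h.\end{equation}
The weights of $\nu'$ have $O(\log n)$ significant binary digits, and lie between $(\min_ic_i)/(2m)$ and $O(2^h\sum_ic_i)$.
\end{lemma}

\begin{proof}
Write $\xi_i=(x_i,y_i)$, and discard the atoms with $x_i=0$ or $y_i=0$. If none remain, take $\nu'=0$.

We first reduce \eqref{eq:sparse} to polynomially many conditions. For $(u,v)\in E_h$, each $\langle u,x_i\rangle$ is an integer of modulus at most $r4^h$. Let $\Theta$ consist of $0$ and the numbers $\pm(1+1/n)^j$, where $j$ runs from $0$ until the modulus first exceeds $r4^h$. The $O(qhn)$ hyperplanes $\{u\colon\langle u,x_i\rangle=t\}$ with $t\in\Theta$ divide $\R^r$ into $O((qhn)^r)$ relatively open faces. We can list these faces, with a rational point in each, in polynomial time: insert the hyperplanes one by one, and test each candidate sign pattern by linear programming \cite{Sc86}. Do the same for the $y_i$, and let $\Omega\subset E$ be the set of pairs of listed points. For every $\zeta\in E_h$ there is then $\omega\in\Omega$ such that $K(\zeta,\xi_i)$ and $K(\omega,\xi_i)$ agree up to a factor $1+1/n$ for every $i$.

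Discard each $\omega$ for which all the $K(\omega,\xi_i)$ vanish. Compute rational approximations to the numbers $c_iK(\omega,\xi_i)$, correct up to a factor $1+1/n$, and normalise them for each $\omega$ to obtain numbers $W_{\omega i}$ with $\sum_iW_{\omega i}=1$. Put $\tau_i:=\max_\omega W_{\omega i}$ and $\tau:=\sum_i\tau_i$. Each $\tau_i$ is positive, since $K(\zeta,\xi_i)\neq0$ for some $\zeta\in\mathcal E$. By Lemma \ref{le:sens} we have $1\leq\tau\leq4T$. If $i$ is chosen with probability $\tau_i/\tau$, then
\[X_\omega(i):=\frac{W_{\omega i}}{\tau_i}-\frac1\tau\]
has mean zero and modulus at most $1$.

Let $\lambda:=1/(8Tn)$ and $m:=\lceil\lambda^{-2}\log(2|\Omega|)\rceil$. Choose $i_1,\ldots,i_m$ successively so that
\[\Psi_j:=\sum_{\omega\in\Omega}\left(\prod_{\ell=1}^j\big(1+\lambda X_\omega(i_\ell)\big)+\prod_{\ell=1}^j\big(1-\lambda X_\omega(i_\ell)\big)\right)\]
never increases with $j$. This is possible because the mean of $\Psi_j$ over $i_j$ is $\Psi_{j-1}$, and a suitable $i_j$ is found by trying all indices. Thus $\Psi_m\leq2|\Omega|$. Since $\log(1+x)\geq x-x^2$ for $|x|\leq\frac12$, it follows that for all $\omega\in\Omega$
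\[\left|\frac\tau m\sum_{\ell=1}^m\frac{W_{\omega i_\ell}}{\tau_{i_\ell}}-1\right|=\frac\tau m\left|\sum_{\ell=1}^mX_\omega(i_\ell)\right|\leq\tau\left(\lambda+\frac{\log(2|\Omega|)}{m\lambda}\right)\leq\frac1n.\]
Hence
\[\nu':=\frac\tau m\sum_{\ell=1}^m\frac{c_{i_\ell}}{\tau_{i_\ell}}\delta_{\xi_{i_\ell}}\]
satisfies \eqref{eq:sparse}, and still does so after its weights are rounded to $O(\log n)$ significant digits. The lower bound on the weights holds because $\tau\geq\tau_i$. The upper bound follows by summing \eqref{eq:sparse} over $\zeta\in\mathcal E$, since $1\leq\sum_{\zeta\in\mathcal E}K(\zeta,\xi_i)\leq r^22^h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
For $s\geq d$ we have $P(\A,s)=\log\sum_i|\det A_i|^{s/d}$, which can be evaluated directly. We therefore consider only $s<d$.

(i) Multiplying $\A$ by a common denominator shifts the pressure by a known amount, so we may assume that the entries are integers of size $2^{O(L)}$. Then each $Z_n$ is either zero or at least $1$, and so either $P=-\infty$ or $P\geq0$. Let $n>\kappa$. By \eqref{eq:growth}, in the first case $Z_n=0$, and in the second
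\[0\leq\frac1n\log Z_n-P\leq\frac{1+\kappa\log(2nZ_1)}n=O\left(\frac{L+\log n}n\right).\]
It is thus enough to compute $Z_n$ up to a bounded factor for a suitable $n=O(L/\eps^2)$.

Let $\mu=(g_1,\ldots,g_N)$ be the list of pairs given by \eqref{eq:pair}. Choose $h=O(nL)$ such that $g\xi$ and $g^\top\xi$ lie in $E_h$ whenever $\xi\in\mathcal E$ and $g$ is a product of at most $n$ of the $g_i$. Let $\nu_0:=\sum_{\xi\in\mathcal E}\delta_\xi$. For $j<n$, obtain $\nu_{j+1}$ by applying Lemma \ref{le:sparse} to the sum of the images of $\nu_j$ under $g_1,\ldots,g_N$. Every atom of $\nu_j$ has the form $g\xi$ with $\xi\in\mathcal E$ and $g$ a product of length $j$. In particular $q\leq r^2N^n$ in each application of the lemma, so each $\nu_j$ has $O(n^3L)$ atoms. The logarithms of the weights grow in modulus by a polynomially bounded amount at each step. The computation therefore takes time polynomial in $n$ and $L$.

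Now put
\[V_j:=\sum_{\zeta\in\mathcal E}\iint K(g^\top\zeta,\xi)\,d\nu_j(\xi)\,d\mu^{*(n-j)}(g).\]
By \eqref{eq:entries} we have $Z_n\leq V_0\leq r^4Z_n$, and by \eqref{eq:sparse} we have $V_{j+1}=e^{O(1/n)}V_j$. Hence $V_n$ agrees with $Z_n$ up to a bounded factor, and $V_n$ is an explicit sum of polynomially many terms.

(ii) By \eqref{eq:slope} we have $e^{P(\A,s)}\leq N$ for all $s\geq0$, and $\dimaff\A\leq\gamma^{-1}\log N$. We bisect an interval $[0,2^j]$ which contains this range, using Lemma \ref{le:bisect} with $\eta=\gamma\eps/8$, until its length is below $\eps$. Every midpoint $s$ which occurs has denominator $O(1/\eps)$, so $1/\theta(s)=O(1/\eps)$. By Proposition \ref{pr:perturb} and rescaling, rounding the entries of $\A$ to a number of binary places which is polynomial in $L/(\gamma\eps)$ changes $e^{P(\A,s)}$ by at most $\eta/2$. Applying (i) to the rounded tuple with accuracy $\eta/(10N)$ gives $e^{P(\A,s)}$ to within $\eta$, as required.
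\end{proof}

\section{Proof of Theorem \ref{th:hard}}\label{se:hard}

\subsection{Cusps of the affinity dimension}\label{ss:cusp}

Let $X_1,\ldots,X_q\in M_d(\mathbb{Q})$ and $u,u_0,v\in\mathbb{Q}^d$. Suppose that $u_0^\top X_\iii v=1$ for every word $\iii$, including the empty word, and put $g(\iii):=u^\top X_\iii v$. Let $\beta\geq1$ be an integer which bounds $\|u\|\|v\|$, $\|u_0\|\|v\|$ and every $\|X_i\|$. Put $Q:=8q\beta$ and $p:=(2Q)^{-2}$. For $t\in[0,1]$ define
\[\A(t):=\big(pX_1,\ldots,pX_q,\ \underbrace{pvu_0^\top,\ldots,pvu_0^\top}_{Q\text{ times}},\ pv(u-tu_0)^\top\big)\]
and $s(t):=\dimaff\A(t)$. All of these matrices have norm at most $2p\beta\leq1/128$.

\begin{lemma}\label{le:cusp}
The function $s(t)$ is continuous and takes values in $[\frac38,\frac12]$. Let $\Gamma\geq1$, $\omega\in(0,1]$ and $0\leq t<t+h\leq1$, where $h\leq(\omega/(6Q^2\Gamma))^2$. Suppose that every word satisfies either $g(\iii)=t$ or $|g(\iii)-t|\geq\Gamma^{-1}\beta^{-|\iii|}$.
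\begin{enumerate}[(i)]
\item If $g$ does not take the value $t$, then $s(t+h)-s(t)\leq\Gamma h$.
\item If $\sum_{g(\iii)=t}(2Q)^{-|\iii|-1}\geq\omega$, then $s(t+h)-s(t)\geq5\Gamma h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $s_0<s_1<\frac12$ by $Qp^{s_0}=2$ and $Qp^{s_1}=1$. Then $s_0>0$, $s_1\geq\frac38$ and $s_1-s_0=1/(2\log_2(2Q))$. For $s\in[s_0,1]$ let
\[F(t,s):=\sum_\iii p^{s(|\iii|+1)}\big(Q+|g(\iii)-t|^s\big).\]
We have $Q+|g(\iii)-t|^s\leq Q+2\beta^{|\iii|+1}\leq\frac54Q\beta^{|\iii|}$ and $q\beta p^s\leq\frac14$. The series therefore converges uniformly, and $Qp^s\leq F(t,s)\leq\frac53Qp^s$.

Group the products of matrices from $\A(t)$ according to the number $j$ of factors taken from the last $Q+1$ matrices, each of which has the form $vw^\top$. The norm of such a product factorises at these positions. The sum of the $s$th powers of the norms is consequently finite for $j=0$, and for $j\geq1$ it equals $cF(t,s)^{j-1}$, where $c\in(0,\infty)$ does not depend on $j$. So $\sum_nZ_n(\A(t),s)$ is finite if and only if $F(t,s)<1$.

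Now $F(t,\cdot)$ is a sum of terms $y^s$ with $0\leq y\leq1/128$. It is therefore convex, and on $[s_1,\frac12]$
\begin{equation}\label{eq:dF}1\leq F\log128\leq-\frac{\partial F}{\partial s}\leq\frac{F(t,s_0)}{s_1-s_0}\leq\frac{20}3\log_2(2Q)\leq Q^2.\end{equation}
Since $F(t,s_1)\geq1>F(t,\frac12)$, the number $s(t)$ is the unique solution of $F(t,s)=1$ in this interval, and it depends continuously on $t$.

Let $s=s(t)$, so that $1/(2Q)\leq p^s\leq1/Q$, and consider $F(t+h,s)-1=F(t+h,s)-F(t,s)$ term by term. For $x\neq0$ we have $\big||x-h|^s-|x|^s\big|\leq h|x|^{s-1}$, because $|y^s-1|\leq|y-1|$ for $y\geq0$. The words with $g(\iii)\neq t$ thus contribute at most $h\sum_\iii Q^{-|\iii|-1}\Gamma\beta^{|\iii|}\leq\Gamma h$ in modulus. In case (i) there are no other words. In case (ii) the others contribute at least $\omega h^{1/2}\geq6Q^2\Gamma h$. Both conclusions now follow from \eqref{eq:dF}.
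\end{proof}

In particular, approximations to $s(t)$ and $s(t+h)$ with error at most $h/2$ distinguish between the two cases.

\subsection{Planar systems}

We prove Theorem \ref{th:hard}(i). The standard reduction \cite[\S7.5]{Si13} converts a 3-CNF formula with $m$ clauses, in polynomial time, into positive integers $y_1,\ldots,y_n,y$ of $O(m)$ bits, with $n=O(m)$. The formula is satisfiable if and only if some subfamily of the $y_i$ has sum $y$.

We first pass to a problem in which summands may be repeated. Let $Y:=n2^n+n\max_iy_i+y$ and put
\[z_{i,e}:=Y^2+2^{i-1}Y+ey_i\quad(1\leq i\leq n,\ e\in\{0,1\}),\qquad z:=nY^2+(2^n-1)Y+y.\]
Suppose that $z$ is a sum of numbers $z_{i,e}$, possibly with repetition. There are at most $n$ summands because $z<(n+1)Y^2$, and so no carries occur in base $Y$. Hence there are exactly $n$ summands, and the corresponding powers $2^{i-1}$ have sum $2^n-1$. Since $2^n-1$ is not a sum of fewer than $n$ powers of two, no $i$ is repeated. It follows that such a representation exists if and only if the formula is satisfiable. When it exists, its summands can be ordered in $n!$ ways.

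Apply \S\ref{ss:cusp} to the $2n$ matrices
\[X_{i,e}:=\begin{pmatrix}1&z_{i,e}/(2z)\\0&1\end{pmatrix}\]
with $u=(1,0)^\top$, $u_0=v=(0,1)^\top$ and $\beta=2$, so that $Q=32n$. Here $2z\,g(\iii)$ is the sum of the numbers $z_{i,e}$ along the word $\iii$. We may therefore use Lemma \ref{le:cusp} with $t=\frac12$, $\Gamma=2z$ and $\omega=n!\,(64n)^{-n-1}\geq2^{-O(m)}$, and with $h$ a power of $\frac12$ such that $\log(1/h)=O(m)$. Satisfiability is thus decided by two affinity dimensions, each computed to within $h/2$.

To obtain invertible $d\times d$ matrices, pad each matrix with zeros and add $\delta I$, where $0<\delta<p/2$. Padding does not affect $\varphi^s$ for $s\leq1$. The eigenvalues before the addition are among $0$, $p$, $-pt$ and $-p(t+h)$, so the new matrices are invertible. By Proposition \ref{pr:perturb} and Lemma \ref{le:bisect}, applied for $s\in[\frac14,\frac34]$, we can choose $\delta$ with $\log(1/\delta)=O(m)$ so that both affinity dimensions change by at most $h/4$.

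We have reduced satisfiability to two instances of the problem with $L=O(m^2)$ and $\eps=h/4\geq2^{-O(m)}$. An algorithm polynomial in $L$ and $\log(1/\eps)$ would give $\mathrm{P}=\mathrm{NP}$. One with running time $L^{O(1)}\eps^{-c}$ would decide satisfiability in time $m^{O(1)}2^{O(cm)}$, which contradicts ETH when $c$ is small enough. \qed

\subsection{A fixed one-parameter family}

We prove Theorem \ref{th:hard}(ii). The matrices $X_i$ must now be fixed, and the formula encoded in $t$ alone.

Call a function on words \emph{recognisable} if it has the form $\iii\mapsto u^\top X_\iii v$ with rational data of some dimension. Direct sums and tensor products show that these functions form a $\mathbb{Q}$-algebra. It contains the indicator function of every language accepted by a finite automaton. Suppose next that a deterministic finite automaton prints at most one decimal digit for each letter read. Then the integer spelled by its output is recognisable, and so is the decimal fraction in $[0,1)$ spelled by its output. To see this, use two coordinates for each state, which vanish except in the current state. There they hold $1$ and the integer printed so far, or $10^{-j}$ and the $j$-digit fraction printed so far. Each letter updates these coordinates linearly.

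We now describe short certificates of satisfiability which can be checked by such functions. A \emph{record} is a possibly empty binary string, its \emph{name}, followed by one of four letters which specify a sign and a truth value. A list of $3m$ records describes a 3-CNF formula with $m$ clauses, together with a truth value for each occurrence of a variable. For a list $R$ and $c\in\{0,1\}$, form $\partial_cR$ by keeping only the records whose names begin with $c$ and deleting that initial bit. Consider words, over a fixed finite alphabet, of the form
\[w\,[_*R_0]\,[_{c_1}R_1]\cdots[_{c_k}R_k].\]
Here $w$ is a string of decimal digits, regarded as letters distinct from the bits; $[_*$, $[_0$, $[_1$ and $]$ are four further letters; each $c_j\in\{0,1\}$; and each $R_j$ is a nonempty list of records. Call such a word \emph{valid} if:
\begin{enumerate}[(a)]
\item $R_0$ consists of consecutive triples of records, each containing a literal which is true according to its own sign and truth value;
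\item in each $R_j$, all records with empty name carry the same truth value;
\item for each $c\in\{0,1\}$, the sequence $\partial_cR_0,\ldots,\partial_cR_k$ with its empty terms removed equals the sequence of those $R_j$, $j\geq1$, for which $c_j=c$.
\end{enumerate}

In a valid word, (c) implies that every nonempty list obtained from $R_0$ by repeated use of $\partial_0$ and $\partial_1$ is one of the $R_j$. By (b), records of $R_0$ with the same name therefore have the same truth value. By (a), the formula described by $R_0$ is satisfiable. Conversely, take a satisfiable formula with $m$ clauses whose variables have names of length $O(\log m)$, and let $R_0$ describe a satisfying assignment. List the nonempty lists $\partial_{b_\ell}\cdots\partial_{b_1}R_0$, ordering the strings $b_1\cdots b_\ell$ first by length and then lexicographically, and label each with $b_\ell$. Appending a bit preserves this order, so (c) holds. Each record contributes to $O(\log m)$ lists. For any $w$ we thus obtain a valid word of length $|w|+O(m\log^2m)$.

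The format and conditions (a) and (b) can be checked by a finite automaton. Let $\chi$ be the indicator function of the words which fail this check. Each of the four sequences in (c), written with a separator after every term, can be printed by a finite automaton using the digits $1,\ldots,7$. Let $n_c,n_c'$ be the resulting integers, so that (c) states that $n_c=n_c'$ for $c=0,1$. A further automaton prints $w$, then the digit $9$, and then the code $\langle\psi\rangle$ of the formula $\psi$ described by $R_0$. In this code bits and signs are written as the digits $1,\ldots,4$ and truth values are omitted. Let $x(\iii)\in[0,1)$ be the resulting decimal fraction. All these automata may behave arbitrarily on words of the wrong format. The function
\[g:=x+2\left(\chi+(n_0-n_0')^2+(n_1-n_1')^2\right)\]
is recognisable, and $g(\iii)$ is always a multiple of $10^{-|\iii|}$. It equals $0.w9\langle\psi\rangle$ on valid words and is at least $2$ on all others. The number $0.w9\langle\psi\rangle$ determines $\psi$, whose code follows its last digit $9$. Hence $g$ takes this value if and only if $\psi$ is satisfiable.

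Add a coordinate on which every $X_i$ acts as the identity, to provide $u_0$, and let $\A(t)$ be the family of \S\ref{ss:cusp} with $\beta\geq10$. For each $t$ fix the oracle for $\A(t)$ which computes its answers of precision $2^{-j}$ from $\lfloor2^{j+j_0}t\rfloor$, where $j_0$ is a large constant. Given an algorithm, an integer $D$ and a rational $\vartheta\in(0,1)$, let $S$ be the set of $t\in[0,1)$ with the following property: for every $n$, the algorithm with this oracle returns $s(t)$ with error at most $2^{-n}$ in at most $\exp(Dn^\vartheta)$ steps. There are countably many such sets, so it suffices to show that each is nowhere dense.

Any finite collection of oracle answers is constant on a right neighbourhood of $t$, and $s(\cdot)$ is continuous. So $S$ contains the limits of its decreasing sequences. If $S$ were dense in an open interval it would therefore contain that interval, and hence would contain $[0.w,\,0.w+10^{-|w|}]$ for some decimal string $w$.

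Fix this $w$. Given a formula $\psi$ with $m$ clauses, rename its variables as above and let $t:=0.w9\langle\psi\rangle$, which has $\ell=O(m\log m)$ digits. Lemma \ref{le:cusp} applies with $\Gamma=10^\ell$, and with $\omega$ and $h$ such that $\log(1/\omega)$ and $\log(1/h)$ are $O(m\log^2m)$. As $h\leq10^{-\ell}$, both $t$ and $t+h$ belong to $S$. Simulating the algorithm at these two points decides whether $\psi$ is satisfiable in time $\exp(O((m\log^2m)^\vartheta))=2^{o(m)}$. This contradicts ETH. \qed

\section{Examples}\label{se:ex}

\subsection{Non-negative matrices}
Theorem \ref{th:fast} applies, for every $k$, to all tuples of matrices whose minors are non-negative. In the plane it applies to all tuples of non-negative matrices. For instance, let
\[A_1:=\frac12\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad A_2:=\frac12\begin{pmatrix}1&0\\1&1\end{pmatrix}.\]
These are Euclidean contractions. By non-negativity $e^{P(\A,1)}$ is the spectral radius of $A_1+A_2$, namely $\frac32$, while $e^{P(\A,2)}=\frac12$. So $\dimaff\A\in(1,2)$, and Theorem \ref{th:fast} computes it in time polynomial in the number of digits. Theorem \ref{th:morris} does not apply, because the leading eigenvalue of $A_1$ is not simple.

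\subsection{An invariant cone which is not polyhedral}
Let the matrices $A$ of the tuple $\A(t)$ in Theorem \ref{th:hard}(ii) act on symmetric matrices by $X\mapsto AXA^\top$. These maps preserve the cone of positive semidefinite matrices. Their norms are comparable to $\|A\|^2$, so the new tuple has affinity dimension $\frac12\dimaff\A(t)$. Under ETH, therefore, Theorem \ref{th:fast} becomes false if the finitely generated cones of Definition \ref{de:weak} are replaced by arbitrary closed convex cones containing no line.

\section{Discretisation for non-dominated matrices}\label{se:disc}

In \cite[\S8]{Mo18} the pressure of a non-dominated planar tuple is estimated by restricting a transfer operator to a finite mesh and taking the spectral radius of the resulting matrix. We show that after the addition of a small rank-one term this procedure converges at a polynomial rate, for every tuple and in every dimension. The method is much simpler than that of \S\ref{se:general}, but its exponent deteriorates as $s$ approaches an integer. By \eqref{eq:pair} and rescaling it is enough to treat a list $\mu=(B_i,C_i)_{i=1}^N$ with $Z_1(\mu)\leq1$.

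\begin{proposition}
Let $\mathbb{S}$ be the unit sphere of $\R^r$. Let $\mathcal X\subset\mathbb{S}\times\mathbb{S}$ be a finite set containing $\mathcal E$, and let $\pi\colon\mathbb{S}\times\mathbb{S}\to\mathcal X$ move each component by at most $\delta \in (0,1]$. Put $\lambda:=\delta^{\theta/2}$ and define an operator on $\R^{\mathcal X}$ by
\[(\mathscr Mf)(x,y):=\sum_{i=1}^N\|B_ix\|^a\|C_iy\|^b\,f\left(\pi\left(\frac{B_ix}{\|B_ix\|},\frac{C_iy}{\|C_iy\|}\right)\right)+\lambda\sum_{\xi\in\mathcal E}f(\xi),\]
where terms with zero coefficient are omitted. Then as $\delta\to0$ the spectral radius of $\mathscr M$ is $\varrho(\mu)+O(\delta^{\theta/(2\kappa+2)})$.
\end{proposition}

\begin{proof}
For $R>\varrho$ put $f_R(x,y):=\sum_\iii R^{-|\iii|}\|B_\iii x\|^a\|C_\iii y\|^b$ and $G(R):=\sum_{\xi\in\mathcal E}f_R(\xi)$. We have
\[\frac{R}{R-\varrho}\leq H(1/R)\leq G(R)\leq r^2H(1/R),\]
so $G(R)/R$ decreases continuously from $\infty$ to $0$. Choose $R$ such that $\lambda G(R)=R$.

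If $\pi$ were omitted from the definition of $\mathscr M$, then $f_R$ would be mapped to $R(f_R-1)+\lambda G(R)=Rf_R$. By subadditivity, $|f_R\circ\pi-f_R|\leq2\delta^\theta H(1/R)\leq2\lambda R$ on $\mathbb{S}\times\mathbb{S}$. Since $Z_1\leq1$ and $f_R\geq1$ there, it follows that $|\mathscr Mf_R-Rf_R|\leq2\lambda Rf_R$ on $\mathcal X$. As $\mathscr M$ is a non-negative matrix, its spectral radius is within $2\lambda R$ of $R$.

Finally let $\eta:=2(r^2\lambda)^{1/(\kappa+1)}$, which is at most $1$ for small $\delta$. Proposition \ref{pr:H} gives $\lambda G(\varrho+\eta)\leq\lambda r^2(2/\eta)^\kappa=\eta/2<\varrho+\eta$. Hence $\varrho<R<\varrho+\eta$, and the result follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHR19} B. B\'ar\'any, M. Hochman and A. Rapaport, Hausdorff dimension of planar self-affine sets and measures. \emph{Invent. Math.} 216 (2019), 601--659.

\bibitem{BCFM26} A. Bhattacharyya, G. Cormode, Y. Fu and K. S. Meel, Total variation distance estimation through domain reduction. arXiv:2609.18707.

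\bibitem{BT00} V. D. Blondel and J. N. Tsitsiklis, The boundedness of all products of a pair of matrices is undecidable. \emph{Systems Control Lett.} 41 (2000), 135--140.

\bibitem{Bo03} J. Bochi, Inequalities for numerical invariants of sets of matrices. \emph{Linear Algebra Appl.} 368 (2003), 71--81.

\bibitem{CS26} M. J. Colbrook and G. Stepaniants, Numerical linear algebra, explained: twenty problem resolutions. arXiv:2611.40370.

\bibitem{DL26} R. De Leo, Rigorous computation of norm exponents of real and complex self-projective IFS, with applications to circle packings, continued fractions and the Levitt--Yoccoz gaskets. arXiv:2611.36932.

\bibitem{Fa88} K. J. Falconer, The Hausdorff dimension of self-affine fractals. \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988), 339--350.

\bibitem{FN22} R. S. Falk and R. D. Nussbaum, Hidden positivity and a new approach to numerical computation of Hausdorff dimension: higher order methods. \emph{J. Fractal Geom.} 9 (2022). arXiv:2008.11150.

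\bibitem{FS14} D.-J. Feng and P. Shmerkin, Non-conformal repellers and the continuity of pressure for matrix cocycles. \emph{Geom. Funct. Anal.} 24 (2014), 1101--1128.

\bibitem{FLL23} W. Feng, L. Liu and T. Liu, On deterministically approximating total variation distance. arXiv:2309.14696.

\bibitem{Fu26} Y. Fu, On deterministically computing total variation distance via zonotope compression. arXiv:2609.24235.

\bibitem{He96} D. Hensley, A polynomial time algorithm for the Hausdorff dimension of continued fraction Cantor sets. \emph{J. Number Theory} 58 (1996), 9--45.

\bibitem{IPZ01} R. Impagliazzo, R. Paturi and F. Zane, Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63 (2001), 512--530.

\bibitem{LS10} M. Langberg and L. J. Schulman, Universal $\eps$-approximators for integrals. In \emph{Proc. 21st ACM--SIAM Symposium on Discrete Algorithms} (2010), 598--607.

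\bibitem{LPZ26} J. Li, W. Pan and Z. Zhang, Dimension of affine iterated function systems on $\R^d$. arXiv:2610.15485.

\bibitem{LL12} C. Litterer and T. Lyons, High order recombination and an application to cubature on Wiener space. \emph{Ann. Appl. Probab.} 22 (2012), 1301--1327.

\bibitem{Mo16} I. D. Morris, An inequality for the matrix pressure function and applications. \emph{Adv. Math.} 302 (2016), 280--308. arXiv:1507.00642.

\bibitem{Mo18} I. D. Morris, Fast approximation of the affinity dimension for dominated affine iterated function systems. arXiv:1807.09084.

\bibitem{Mo19} I. D. Morris, Fast approximation of the $p$-radius, matrix pressure or generalised Lyapunov exponent for positive and dominated matrices. arXiv:1905.00749.

\bibitem{PV15} M. Pollicott and P. Vytnova, Estimating singularity dimension. \emph{Math. Proc. Cambridge Philos. Soc.} 158 (2015), 223--238.

\bibitem{Ra88} P. Raghavan, Probabilistic construction of deterministic algorithms: approximating packing integer programs. \emph{J. Comput. System Sci.} 37 (1988), 130--143.

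\bibitem{Sc86} A. Schrijver, \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Si13} M. Sipser, \emph{Introduction to the Theory of Computation}, third edition. Cengage, 2013.

\bibitem{TB97} J. N. Tsitsiklis and V. D. Blondel, The Lyapunov exponent and joint spectral radius of pairs of matrices are hard---when not impossible---to compute and to approximate. \emph{Math. Control Signals Systems} 10 (1997), 31--40.

\bibitem{VW25} P. Vytnova and C. Wormell, Hausdorff dimension of the Apollonian gasket. \emph{Invent. Math.} 239 (2025).

\end{thebibliography}
\end{document}
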